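\documentclass[11pt]{amsart}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\NN}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\hG}{\widehat G}

\begin{document}
\title[The degree spectrum of invariant plane curves]{The degree spectrum of plane curves with a given linear automorphism group in characteristic $p$}
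\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an algebraically closed field of characteristic $p>0$. For a finite subgroup $G$ of $\PGL(3,K)$, let $\Sigma(G)$ be the set of degrees of the $G$-invariant irreducible plane curves other than lines. Borges, Korchm\'aros and Speziali found the two smallest elements of $\Sigma(G)$ for the nonsporadic maximal subgroups of $\PGL(3,q)$. We determine the whole of $\Sigma(G)$ for every maximal subgroup of $\PGL(3,q)$, and for every finite group fixing no point and no line. For an arbitrary finite group $G\ne1$ we find the greatest common divisor $\delta(G)$ of $\Sigma(G)$, and we prove that every multiple $d\ge|G|$ of $\delta(G)$ belongs to $\Sigma(G)$. The bound $|G|$ is sharp. For $d\ge55|G|^3$, the general curve so obtained has no automorphisms, linear or not, outside $G$.
\end{abstract}
\maketitle

\section{Introduction}
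Let $K$ be an algebraically closed field of characteristic $p>0$, and let $G$ be a nontrivial finite subgroup of $\PGL(3,K)$. The \emph{spectrum} $\Sigma(G)$ is the set of degrees of the irreducible plane curves, lines excluded, which are preserved by $G$.

Borges, Korchm\'aros and Speziali \cite{BKS} studied the beginning of the spectrum for $\PGL(3,q)$ and its nonsporadic maximal subgroups. They computed its least element $d(G)$ and the distance $\varepsilon(G)$ to the next one, and they classified the curves of degree $d(G)$. For the stabilizers of a Hermitian curve and of a conic they also described a longer initial segment. Their work leads to three problems.
\begin{enumerate}
\item[(i)] Find all of $\Sigma(G)$, for the sporadic groups as well.
\item[(ii)] For an arbitrary $G$, find the eventual shape of $\Sigma(G)$ and the degree from which it holds.
\item[(iii)] Decide whether the curves can be chosen with full automorphism group $G$.
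\end{enumerate}
We solve (i) for all maximal subgroups of $\PGL(3,q)$ and all groups without a fixed point or line. We solve (ii) for all $G$, with the best possible bound in terms of $|G|$, and (iii) for all $G$ in large degree. The statements are in Section \ref{summary}. For the remaining groups with a fixed point or line we do not list the degrees below $|G|$.

Particular invariant curves were investigated earlier in \cite{bor,DGZ} for $\PGL(3,q)$ and in \cite{CS} for Singer groups. Over $\mathbb C$, Yoshida \cite{Yo} treated (i) for $\Alt_5$, $\Alt_6$ and $\PSL(2,7)$ by means of their invariant rings. Bonifant and Milnor \cite[Proposition 8.8]{BM} showed that every finite $G\le\PGL(3,\mathbb C)$ is the stabilizer of a nonsingular curve of degree $4|G|$.

The method of \cite{BKS} compares an invariant curve with a fixed pencil by B\'ezout's theorem, and so it sees only low degrees. We work instead with complete systems of semi-invariant forms. Such a system, if it moves, contains an irreducible curve unless it has a fixed component or is composed with a pencil. For (i) we settle both questions inside a ring of invariants. These rings are largely known, see \cite{Di,He,KM,ST}, and we claim no novelty for them. We include short derivations because we need the geometry of the generators. For (ii) and (iii) we use interpolation on orbits, and no knowledge of the invariant ring of $G$ is required.

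\section{Background and preliminary results}
\subsection{Invariant plane curves}
Our reference for curves is \cite{HKT}. The word \emph{general} refers to a nonempty Zariski open set. Put $S=K[X,Y,Z]$. We use three standard results.
\begin{enumerate}
\item[(R1)] If a finite group $W\le\GL(3,K)$ fixes three algebraically independent forms whose degrees have product $|W|$, then these forms generate $S^W$ \cite[Theorem 3.7.5]{DK}. Three forms without a common zero in $\PG(2,K)$ are algebraically independent.
\item[(R2)] If a linear space of forms has no common factor and no irreducible member, then either all its members are $p$-th powers, or they are all binary forms of degree $r\ge2$ in two fixed forms $U,V$ of equal degree (Bertini--Krull, \cite[Theorem 37]{Sch}).
\item[(R3)] A set of at most $2t+1$ points, no $t+2$ of them collinear, imposes independent conditions on forms of degree $t$ \cite[Proposition 1]{EGH}.
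\end{enumerate}

Let $\hG$ be the full preimage of $G$ in $\GL(3,K)$. A character $\chi:\hG\to K^*$ has \emph{degree} $d>0$ if it sends each scalar $\lambda$ to $\lambda^d$. The space
\[S_\chi=\{F\in S:\ F\circ g=\chi(g)F\text{ for all }g\in\hG\}\]
then consists of forms of degree $d$. Every $G$-invariant curve has its equation in some $S_\chi$.

A \emph{reflection} is a nontrivial element of $\hG$ fixing a $2$-dimensional subspace pointwise. Reflections correspond bijectively to the perspectivities (homologies and elations) in $G$, whose axes we call the \emph{axes} of $G$. Let $W(G)$ be the subgroup of $\hG$ generated by the commutators, the reflections and the elements of $p$-power order. It is finite, as its determinants are $|G|$-th roots of unity. Let $e(G)$ be the number of scalars in $W(G)$. This number is prime to $p$.

For a line $\ell$, let $T_\ell$ be the group of elations in $G$ with axis $\ell$, and let $\pi(\ell)$ be the least degree of a $T_\ell$-invariant curve not containing $\ell$. Define
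\[\delta(G)=e(G)\cdot\max_\ell\pi(\ell).\]
The next lemma is essentially due to Landweber and Stong \cite{LS}.

\begin{lemma}\label{elations}
The integer $\pi(\ell)$ divides $|T_\ell|$, and it divides the degree of every $T_\ell$-invariant curve not containing $\ell$.
\end{lemma}
\begin{proof}
Let $\ell$ be $Z=0$, so that $T_\ell$ consists of maps $(X+aZ,Y+bZ,Z)$. We show by induction on $|T|$, for $T\le T_\ell$, that $S^T=K[Z,F_1,F_2]$, where the forms $F_i$ are additive in $(X,Y)$ and their degrees $d_1\le d_2$ have product $|T|$.

An element $\tau\in T_\ell\setminus T$ sends $F_i$ to $F_i+c_iZ^{d_i}$, with $(c_1,c_2)\ne(0,0)$. If $c_1\neq0$, replace $F_2$ by $F_2-(c_2/c_1)Z^{d_2-d_1}F_1$. Now exactly one $c_i$ is nonzero. Replacing that $F_i$ by $F_i^p-(c_iZ^{d_i})^{p-1}F_i$ gives generators for $\langle T,\tau\rangle$, by (R1).

Take $T=T_\ell$. An invariant not divisible by $Z$ involves a monomial in $F_1,F_2$ alone. Since $d_1\mid d_2$, the lemma follows with $\pi(\ell)=d_1$.
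\end{proof}

Call $\chi$ \emph{admissible} if it is trivial on $W(G)$ and $\delta(G)$ divides its degree.

\begin{lemma}\label{adm}
If some nonzero $F\in S_\chi$ has no axis as a component, then $\chi$ is admissible. Every positive multiple of $\delta(G)$ is the degree of an admissible character.
\end{lemma}
\begin{proof}
A reflection $g$ fixes a vector at which $F$ does not vanish, so $\chi(g)=1$. Every character is trivial on the other generators of $W(G)$. Hence $e(G)\mid\deg F$, and Lemma \ref{elations} gives the first claim. If $e(G)\mid d$, then $\lambda\mapsto\lambda^d$ is a character of the image of $K^*$ in the abelian group $\hG/W(G)$. It extends to that group because $K^*$ is divisible.
\end{proof}

\begin{lemma}\label{bertini}
Suppose that $S_\chi\ne0$ has no common factor. Then either its general member is irreducible, or its members are products of $r\ge2$ members of a $G$-invariant pencil whose general member is irreducible. In the second case $S_\chi$ does not contain three algebraically independent forms, and if $\dim S_\chi=2$ then $G$ acts nontrivially on the pencil.
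\end{lemma}
\begin{proof}
Take coprime $F_1,F_2\in S_\chi$ and write $F_i=E_i^{p^h}$ with $h$ maximal. The $E_i$ are semi-invariants with the same character. If $h>0$, then $E_1^{p^h-1}E_2\in S_\chi$ is not a $p$-th power. So $S_\chi$ never consists of $p$-th powers.

Irreducibility is an open condition. If no member is irreducible, choose $U,V$ as in (R2) with $r$ maximal. By (R2) again, the general member of the pencil spanned by $U,V$ is irreducible. It is a component of a curve of $S_\chi$, and $G$ permutes the components of that curve. So $G$ preserves the pencil. If the action is trivial, then $U$ and $V$ have the same character, and $\dim S_\chi\ge r+1$.
\end{proof}

\begin{lemma}\label{simple}
Let $G$ be nonabelian simple, with nonabelian Sylow $2$-subgroups if $p=2$. Then $G$ acts trivially on every $G$-invariant pencil.
\end{lemma}
\begin{proof}
The commutator subgroup $\hG'\le\SL(3,K)$ is a perfect central extension of $G$ by a group of order $1$ or $3$. A nontrivial action on a pencil would therefore embed $G$ in $\SL(2,K)$. But $\SL(2,K)$ has a unique involution for odd $p$, and its finite $2$-subgroups are abelian for $p=2$.
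\end{proof}

\subsection{Finite subgroups of $\PGL(3,K)$}\label{groups}
Let $q$ and $n$ denote powers of $p$. By the classification of Mitchell and Hartley \cite{Mi,Ha,Bl}, a finite group fixing no point and no line is conjugate to one of the following.
\begin{enumerate}
\item[(a)] $\PGL(3,q)$, $\PSL(3,q)$, $\PGU(3,n)$ or $\PSU(3,n)$.
\item[(b)] $\PGL(2,q)$ or $\PSL(2,q)$ preserving a conic, with $q\ge5$ odd.
\item[(c)] $D\rtimes\langle\rho\rangle$, where $\rho$ permutes the coordinates cyclically and $D\ne1$ is diagonal. The normalizer $NS_q$ of a Singer group is of this type.
\item[(d)] The group $\Delta(m)$ of monomial matrices whose nonzero entries are $m$-th roots of unity, with $m\ge2$ prime to $p$; or, for $3\mid m$, its subgroup $\Delta'(m)$ in which these entries have product $1$. The group $\Delta_q$ of \cite{BKS} is $\Delta(q-1)$.
\item[(e)] The Hessian groups $H_{36}$, $H_{72}$, $H_{216}$, with $p\ne3$. For $p=2$ the last two are $\PSU(3,2)$ and $\PGU(3,2)$.
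\item[(f)] $\Alt_5$ $(p\ne2)$, $\PSL(2,7)$ $(p\ne2,7)$, $\Alt_6$ $(p\ne3)$, and, for $p=5$, the groups $M_{10}=\Alt_6\cdot2$ and $\Alt_7$.
\end{enumerate}
A maximal subgroup of $\PGL(3,q)$ is either in this list, or is the stabilizer $\AGL(2,q)$ of a line, or is the stabilizer $\overline{\AGL}(2,q)$ of a point.

\section{Summary of the results}\label{summary}
Let $\NN=\{1,2,\dots\}$, and let $\langle a_1,\dots,a_t\rangle\subseteq\NN$ be the additive semigroup generated by the $a_i$. For $b<c_1\le\dots\le c_t$ put
\[\Theta(b;c_1,\dots,c_t)=\{b\}\cup\{k\in\langle b,c_1,\dots,c_t\rangle:\ k\ge c_1\},\]
and put $\Gamma(c)=\langle q,q+1\rangle\cap\langle q,c\rangle\cap\langle q+1,c\rangle$. For odd $q$, define $\eta=\pm1$ by $q\equiv\eta\pmod4$.

\begin{theorem}\label{main}
For the following groups, $\Sigma(G)=\{\delta k:k\in\Sigma_0\}$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|l}
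G&\delta&\Sigma_0\\ \hline
\AGL(2,q),\ \overline{\AGL}(2,q)&q^2-q&\langle q,q+1\rangle\\
\PGL(3,q)&q^2-q&\{q,q+1\}\cup\Gamma(q^2+q+1)\\
\PSL(3,q),\ 3\mid q-1&q^2-q&\{q,q+1\}\cup\Gamma\big(\frac13(q^2+q+1)\big)\\
\PGU(3,n)&n+1&\{1\}\cup\Theta(n^2-n+1;\,n^4-n^3)\\
\PSU(3,n),\ 3\mid n+1&n+1&\{1\}\cup\Theta\big(n^2-n+1;\,\frac13n^2(n^2-n+1),\,n^4-n^3\big)\\
\PGL(2,q),\ q\text{ odd}&2&\{1\}\cup\Theta\big(\frac12(q+1);\,\frac12(q^2-q)\big)\\
\PSL(2,q),\ q\ge5\text{ odd}&2&\{1\}\cup\Theta\big(\frac12(q+1);\,\frac14q(q-\eta),\,\frac12(q^2-q)\big)\\
\Delta(m),\ \Delta'(m)&m&\NN\\
H_{216},\ H_{72},\ p\ge5&6&\NN\\
H_{36},\ p\ge5&3&\NN\\
H_{36},\ p=2&3&\NN\setminus\{2\}\\
\Alt_5,\ p\ne2&2&\NN\setminus\{2,4,7\}\\
\PSL(2,7),\ p\ne2,7&2&\NN\setminus\{1,4,5,8,11\}\\
\Alt_6,\ p\ge5;\quad M_{10},\ p=5&6&\NN\setminus\{3,4\}\\
\Alt_6,\ p=2&6&\NN\setminus\{1,3,4\}\\
\Alt_7,\ p=5&6&\{1\}\cup\langle7,10\rangle
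\end{array}
\]
For $G=D\rtimes\langle\rho\rangle$, the spectrum consists of the sums $i+j>0$ with $i,j\ge0$ such that $(X/Y)^i(Y/Z)^j$ is $D$-invariant. In particular,
\[\Sigma(NS_q)=\langle\,q+2+i(q-1):\ 0\le i\le q+1\,\rangle.\]
\end{theorem}

This covers every group in Section \ref{groups}, and the proof exhibits the curves. The numbers $d(G)$ and $d(G)+\varepsilon(G)$ are the first two terms of each row. For $3\mid q-1$, the groups $\PGL(3,q)$ and $\PSL(3,q)$ share these two terms, as shown in \cite{BKS}. Their third terms differ: they are $q^4-q^2$ and $\frac13q^2(q-1)(2q+1)$.

In odd characteristic the rows for $\Alt_5$, $\Alt_6$ and $\PSL(2,7)$ match the complex ones in \cite{Yo}, except that the arXiv version lists $12$ instead of $10$ as a missing degree for $\PSL(2,7)$. This appears to be a misprint, as the only invariant of degree $10$ is a quartic times a sextic.

\begin{theorem}\label{all}
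Let $G$ be any nontrivial finite subgroup of $\PGL(3,K)$. If $\chi$ is admissible of degree $d\ge|G|$, then the general member of $S_\chi$ is irreducible. Consequently
\[\{d\in\delta(G)\NN:\ d\ge|G|\}\subseteq\Sigma(G)\subseteq\delta(G)\NN.\]
\end{theorem}

In particular $\delta(G)=\gcd\Sigma(G)$, which is the number $\delta$ of the table. The bound $|G|$ is attained. Indeed, a cyclic group of homologies of order $m$ has invariant ring $K[X,Y,Z^m]$, so that $\delta(G)=1$ and $\Sigma(G)=\{m,m+1,\dots\}$.

A bound linear in $|G|$ is needed even when no point or line is fixed. If $3\nmid q-1$, then $NS_q$ has order $3(q^2+q+1)$ and $\delta(NS_q)=1$. But $q^2-1\notin\Sigma(NS_q)$, since a sum of $t$ of the above generators is at least $t(q+2)$ and is congruent to $3t$ modulo $q-1$.

It was observed in \cite{BKS} that most of the known examples have only linear automorphisms. In large degree this holds for the general curve.

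\begin{theorem}\label{aut}
If $\chi$ is admissible of degree $d\ge55|G|^3$, then $G$ is the full automorphism group of the function field of the general curve of $S_\chi$.
\end{theorem}

\section{Proof of Theorem \ref{main}}
Let $R=\bigoplus R_k$ be a subalgebra of $S$, where $R_k$ consists of forms of degree $\delta k$. We call $k$ the \emph{weight}. We say that $R$ is an \emph{equation ring} for $G$ if each $R_k$ with $k>0$ is a space $S_\chi$, and $R$ contains the equation of every $G$-invariant irreducible curve other than a line. If $W\le W(G)$ maps onto $G$ and $\delta\mid\delta(G)$, then by Lemma \ref{adm} the forms of $S^W$ with degree divisible by $\delta$ span an equation ring.

\begin{lemma}\label{weights}
Let $R=K[A,B,C_1,\dots,C_t]$ be an equation ring whose generators have weights $1<b<c_1\le\dots\le c_t$. Suppose that $A,B,C_1$ are algebraically independent and that $A$ is coprime to the other generators. For $k\ge c_1$, we have $\delta k\in\Sigma(G)$ if and only if $k\in\langle b,c_1,\dots,c_t\rangle$. An irreducible form of weight less than $c_1$ is proportional to $A$ or to some $B+\lambda A^b$.
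\end{lemma}
\begin{proof}
Let $k\ge c_1$. If $k$ is not in the semigroup, then $A$ is a proper factor of every form in $R_k$. Otherwise $R_k$ contains $A^k$ and a monomial in the other generators, so it has no common factor. It also contains the independent forms $A^k$, $A^{k-b}B$, $A^{k-c_1}C_1$, and Lemma \ref{bertini} applies. A form of weight less than $c_1$ lies in $K[A,B]$, so it splits into factors $A$ and $B+\lambda A^b$.
\end{proof}

\subsection{$\AGL(2,q)$- and $\overline{\AGL}(2,q)$-invariant curves}
Let $[i,j]$ be the determinant with rows $(X^{q^h},Y^{q^h},Z^{q^h})$, $h=0,i,j$. Put
\[L=[1,2],\qquad D_1=[1,3]/L,\qquad D_2=[2,3]/L.\]
By Dickson's theorem \cite{Di}, the invariant rings of $\SL(3,q)$ and $\GL(3,q)$ are $K[D_1,D_2,L]$ and $K[D_1,D_2,L^{q-1}]$. The form $L$ is the product of the lines of $\PG(2,q)$. The forms $D_1,D_2$, of degrees $q^3-q^2$ and $q^3-q$, are irreducible \cite{bor}. They define the DGZ curve and its dual.

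Let $W$ be the stabilizer in $\GL(3,q)$ of the line $Z=0$, or of the point $(1:0:0)$. It is generated by reflections, contains the scalars $\fq^*$, and has order $q^3(q-1)^2(q^2-1)$. It contains $q^2$ elations with axis $Z=0$, whose invariant ring is $K[Z,X^q-XZ^{q-1},Y^q-YZ^{q-1}]$. Hence $\delta=q^2-q$ divides $\delta(G)$.

For the line, (R1) gives $S^W=K[Z^{q-1},D_1,D_2]$, so $R=K[Z^{q^2-q},D_1,D_2]$. For the point, (R1) gives $S^W=K[A,B,E]$, where
\[A=\frac{Y^{q^2}Z-YZ^{q^2}}{Y^qZ-YZ^q},\quad B=\prod_{a,b\in\fq}(X+aY+bZ)^{q-1},\quad E=(Y^qZ-YZ^q)^{q-1},\]
so $R=K[A,B,E^q]$. In both cases the weights are $1,q,q+1$. The generator of weight $1$ is reducible, while $D_1\in R_q$ is irreducible. Lemma \ref{weights} gives $\Sigma_0=\langle q,q+1\rangle$.

\subsection{$\PGL(3,q)$- and $\PSL(3,q)$-invariant curves}\label{linear}
Let $\iota\in\{1,3\}$ be the index of $G$ in $\PGL(3,q)$. The group $W(G)$ contains $\SL(3,q)$ and the matrices $\diag(1,1,\lambda^\iota)$ with $\lambda\in\fq^*$. Hence it contains the preimage of $G$ in $\GL(3,q)$. As before, $q^2-q$ divides $\delta(G)$. We obtain the equation ring $R=K[D_1,D_2,C]$ with $C=L^{(q^2-q)/\iota}$. The weights are $q$, $q+1$ and $c=(q^2+q+1)/\iota$.

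If $k\notin\Gamma(c)$, then one of the generators divides all of $R_k$. The only irreducible forms which arise in this way are $D_1$ and $D_2$. If $k\in\Gamma(c)$, then $R_k$ has no common factor. Suppose that it has no irreducible member. By Lemmas \ref{bertini} and \ref{simple}, it is composed with a pencil all of whose members are $\PSL(3,q)$-invariant. Therefore
\[k=rk_0,\qquad r\ge2,\qquad k_0\in\Gamma(c_0),\qquad c_0=(q^2+q+1)/\gcd(3,q-1).\]
We reach a contradiction by finding three algebraically independent forms in $R_k$.

For $\iota=1$ it suffices to prove $k>2q^2$. Indeed, $\langle q,q+1\rangle$ contains all integers from $q^2-q$ on. So there are then monomials $M,M'$ in $D_1,D_2$ for which $D_1^{q+1}M$, $D_2^qM$ and $CM'$ have weight $k$.

\emph{Case 1: $\iota=1$ and $G$ acts trivially on the pencil.} Then $k_0\in\Gamma(c)$. An element of $\Gamma(c)$ below $c$ is divisible by $q$ and by $q+1$. So $k_0\ge q^2+q$ and $k>2q^2$.

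In the remaining cases $q=3s+1$ and $c_0=sq+2s+1$. We claim that $k_0\ge q(2s+1)$. Otherwise $k_0<2c_0$, so $k_0=xq+ic_0=y(q+1)+jc_0$ with $x,y\ge0$ and $i,j\in\{0,1\}$. If $i=j$, then $q(q+1)$ divides $k_0-ic_0$, which forces $k_0=c_0$. But $c_0\notin\langle q,q+1\rangle$, because $s<2s+1<q$. If $(i,j)=(0,1)$, then $y\equiv s\pmod q$, so $k_0\ge s(q+1)+c_0=q(2s+1)$. If $(i,j)=(1,0)$, then $y\equiv2s+1\pmod q$, so $k_0\ge(q+1)(2s+1)$. This proves the claim.

\emph{Case 2: $\iota=1$ and $G$ acts nontrivially on the pencil.} The induced group has order $3$, so $r\ge3$ and $k\ge3q(2s+1)>2q^2$.

\emph{Case 3: $\iota=3$.} Here $k\ge2q(2s+1)>3c>q(q+1)$. By Lemma \ref{bertini}, the exponent vectors of the monomials of weight $k$ in $D_1,D_2,C$ are collinear. As there is no common factor, the two extreme monomials are coprime, so one of them is a pure power. Thus $k$ is a multiple of $q$, $q+1$ or $c$. The triples
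\[(D_1^{q+1},\ D_2^q,\ D_1^{s+1}D_2^sC),\qquad(C^3,\ D_1^sD_2^{s+1}C,\ D_1^qD_2)\]
are algebraically independent, of weights $q(q+1)$ and $3c$. Multiplying the first by a power of $D_1$ or $D_2$, or the second by a power of $C$, gives the required forms.

\subsection{Groups preserving a conic or a Hermitian curve}\label{herm}
Put $Q_t=Y^{t+1}-X^tZ-XZ^t$. Let $(t_0,t_1,t_2)$ be $(1,q,q^2)$ for $G=\PGL(2,q)$, and $(n,n^3,n^5)$ for $G=\PGU(3,n)$. Let $W$ be the isometry group $\mathrm O(3,q)$ or $\mathrm{GU}(3,n)$ of $A=Q_{t_0}$. It fixes each $Q_{t_i}$, is generated by reflections and $p$-elements, and has order $(t_0+1)(t_1+1)(t_2-t_1)$. Take $\delta=t_0+1$, the number of scalars in $W$.

For $i=1,2$, the invariant $P_i=Q_{t_i}-A^{(t_i+1)/\delta}$ is divisible by $Z$, and its linear part at $(1:0:0)$ is $-Z$. The orbit of $Z=0$ consists of $t_1+1$ lines. So $P_1$ is their product, and $C=P_2/P_1$ is an invariant form with $C(1,0,0)=1$.

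Put $B=Q_{t_1}$. A common zero of $A$ and $B$ lies on $P_1=0$, hence in the orbit of $(1:0:0)$. So $A,B,C$ have no common zero, and $S^W=K[A,B,C]$ by (R1). The weights are $1$, $b=(t_1+1)/\delta$ and $(t_2-t_1)/\delta$. The curves $A=0$ and $B=0$ are nonsingular, and Lemma \ref{weights} gives the two rows.

Now consider $\PSL(2,q)$ or $\PSU(3,n)$, of index $\iota=2$ or $3$. Its preimage $W_0$ in $W$ is again generated by reflections and $p$-elements. The axes of the reflections in $W\setminus W_0$ form one orbit $\cL$, of length $\frac12q(q-\eta)$ or $n^2(n^2-n+1)$. For $\ell\in\cL$, the reflections with axis $\ell$ generate a cyclic group $\langle g\rangle$ of order $\delta$. Writing $\ell$ also for a linear form defining the line, we have $\ell\circ g=\zeta\ell$ with $\zeta$ of order $\delta$.

Put $J=\prod_{\ell\in\cL}\ell^{\delta/\iota}$. A reflection fixes each of its eigenforms that does not vanish on its axis. Hence $J\circ g=\zeta^{\delta/\iota}J$, and $J$ is $W_0$-invariant. The ring $S^{W_0}$ is the sum of the eigenspaces of $g$ for the eigenvalues $\zeta^{i\delta/\iota}$, $0\le i<\iota$. A form in the $i$-th eigenspace is divisible by $\ell^{i\delta/\iota}$. Being a semi-invariant of $W$, it is divisible by $J^i$, and the quotient is in $S^W$. Thus $S^{W_0}=K[A,B,J,C]$. This is the usual argument for relative invariants, see \cite{St}.

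If $A,B,J$ were algebraically dependent, then $J^\iota\in K[A,B,C]$ would lie in $K[A,B]$. Some $B+\lambda A^b$ would then contain all lines of $\cL$, although $|\cL|>t_1+1$. The weight $|\cL|/\iota$ of $J$ lies between those of $B$ and $C$, so Lemma \ref{weights} applies again.

\subsection{Groups preserving a triangle}
The matrix group defining $\Delta(m)$ is generated by reflections. Its invariant ring is generated by the elementary symmetric functions in $X^m,Y^m,Z^m$, of weights $1,2,3$ for $\delta=m$. The first defines the Fermat curve, and the second its image under the standard quadratic transformation. So $\Sigma(\Delta(m))=m\NN$ by Lemma \ref{weights}.

For $\zeta^m=1$, the group $W(\Delta'(m))$ contains $\diag(\zeta,\zeta,\zeta^{-2})$ and $\diag(1,1,\zeta^3)$, hence the scalar $\zeta$. Therefore $m\NN=\Sigma(\Delta(m))\subseteq\Sigma(\Delta'(m))\subseteq m\NN$.

For the groups of type (c) we need a lemma.

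\begin{lemma}\label{kummer}
Let $i,j\ge0$ be not both divisible by $p$. Let $\Phi=0$ be an irreducible curve which avoids the vertices of the coordinate triangle and meets each side transversally at some point. Then $\Phi(X^iY^j,Y^iZ^j,Z^iX^j)$ is irreducible.
\end{lemma}
\begin{proof}
The three monomials define an isogeny of the torus $XYZ\ne0$. Its matrix has determinant $i^2-ij+j^2$, and the greatest common divisor $m$ of its entries is prime to $p$. In suitable bases of characters it reads $u=x^m$, $v=y^{m'p^h}$ with $p\nmid m'$.

Let $E$ be the function field of $\Phi=0$. The orders of a character at the three transversal points are its three exponents. So $u^\alpha v^\beta$ is an $l$-th power in $E$ only if $l$ divides $\alpha$ and $\beta$. By Kummer theory, $E(u^{1/m},v^{1/m'})$ has degree $mm'$ over $E$. Moreover $v$ is not a $p$-th power in this separable extension. Hence $E[x,y]/(x^m-u,\,y^{m'p^h}-v)$ is a field, and our form is irreducible as a Laurent polynomial. It contains a power of each of the three monomials, so it is not divisible by $X$, $Y$ or $Z$.
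\end{proof}

For every power $r$ of $p$ there is such a $\Phi_r$ of degree $r$ fixed by $\rho$. Take $\Phi_1=X+Y+Z$, and for $r>1$ take
\[\Phi_r=X^r+Y^r+Z^r+\lambda(X^{r-1}Y+Y^{r-1}Z+Z^{r-1}X)\]
with $\lambda$ general. The form in parentheses is irreducible by the lemma applied to $\Phi_1$, and hence so is $\Phi_r$. The polynomial $x^r+\lambda x^{r-1}+1$ is separable, which gives transversality.

Let $G=D\rtimes\langle\rho\rangle$, and let $\Lambda$ be the lattice of all $(i,j)\in\mathbb Z^2$ such that $X^iY^j/(Y^iZ^j)$ is $D$-invariant. Its index $|D|$ is prime to $p$. The equation of an invariant irreducible curve contains some monomial $X^iY^j$, hence also $Y^iZ^j$, and so $(i,j)\in\Lambda$.

Conversely, a nonzero point of $\Lambda$ with nonnegative coordinates is $r(i,j)$, where $r$ is a power of $p$ and $(i,j)\in\Lambda$ is not divisible by $p$. The form $\Phi_r(X^iY^j,Y^iZ^j,Z^iX^j)$ defines an invariant irreducible curve of degree $r(i+j)$. It is not a line, since $G$ fixes none.

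For $NS_q$, the group $D$ consists of the maps $\diag(a,a^q,a^{q^2})$ with $a\in\mathbb F_{q^3}^*$. So $\Lambda$ is given by $i+qj\equiv0\pmod c$, where $c=q^2+q+1$. In the sequence
\[(c,0),\ (c-q,1),\ \dots,\ (1,q+1),\ (0,c)\]
any two consecutive vectors have determinant $c$, and so form a basis of $\Lambda$. These vectors therefore generate the nonnegative part of $\Lambda$ as a monoid. Their coordinate sums are the stated generators of $\Sigma(NS_q)$.

\subsection{The simple sporadic subgroups}\label{sporadic}
Let $G$ be a simple group of type (f), and put $W=\pm\hG'$. The group $\hG'$ is $\Alt_5$, $\PSL(2,7)$, $3\cdot\Alt_6$ or $3\cdot\Alt_7$. For odd $p$ the negative of an involution of $\hG'$ is a reflection, so $W\le W(G)$ in all cases. Every $G$-invariant curve of even degree has its equation in $S^W$.

We use the following classical facts \cite{Mi,Ha,Bl,JLPW}.
\begin{itemize}
\item For odd $p$, each subgroup $\Sym_4$ or $\Alt_5$ preserves an irreducible conic.
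\item The representations of $\PSL(2,7)$ and $3\cdot\Alt_6$ are reductions of complex ones. Reduction does not decrease the dimension of a space of invariants. So the first group has invariants of degrees $4$ and $6$, and the second has one of degree $6$ and two linearly independent ones of degree $12$.
\item For $p=5$, every $\Alt_6$ lies in an $\Alt_7$. The latter preserves a Hermitian sextic, and each of its $21$ subgroups $\Sym_5$ preserves an irreducible conic.
\item For $p=2$, the group $\Alt_6$ preserves a hyperoval of $\PG(2,4)$.
\end{itemize}

Let $p$ be odd. Define invariants $A,B,C$ as follows. A subgroup in parentheses preserves one of the curves, and the product is taken over its cosets.
\[
\begin{array}{l|l|l|l|l}
G&A&B&C&\text{weights}\\ \hline
\Alt_5&\text{conic}&6\text{ lines }(C_5\rtimes C_2)&10\text{ lines }(\Sym_3)&1,3,5\\
\PSL(2,7)&\text{quartic}&\text{sextic}&7\text{ conics }(\Sym_4)&2,3,7\\
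\Alt_6&\text{sextic}&6\text{ conics }(\Alt_5)&15\text{ conics }(\Sym_4)&1,2,5\\
\Alt_7&\text{Hermitian sextic}&21\text{ conics }(\Sym_5)&15\text{ quartics }(\PSL(2,7))&1,7,10
\end{array}
\]
The lines in the first row are chords or tangents of the conic. In each row the product of the degrees is $|W|$.

The quartics and sextics are irreducible. Indeed, in our characteristics $\PSL(2,7)$ and $\Alt_6$ act faithfully on no curve of genus at most $1$, so an invariant component has degree at least $4$. A non-invariant component has at least $7$, respectively $6$, images. The only possibility left is six lines with stabilizer $\Alt_5$, but $\Alt_5$ fixes no line. In particular, $A$ divides neither $B$ nor $C$.

We show that $A,B,C$ are algebraically independent. Let $a,b,c$ be their weights, and let $\cX$ be the nonsingular model of $A=0$. A relation would make $B^c/C^b$ constant on $\cX$. As $\gcd(b,c)=1$, the divisor cut out by $B$ would be $b$ times an effective invariant divisor of degree $\delta^2a$. Some point of $\cX$ would then have a stabilizer of order at least $15$, $21$, $10$ or $70$, respectively. But a point stabilizer has a normal Sylow $p$-subgroup with cyclic quotient \cite[Theorem 11.49]{HKT}. No subgroup of $G$ has both properties, unless $G=\Alt_6$ and $p=5$.

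In that case, take for $A$ the Hermitian sextic, and for $B,C$ the two $\Alt_6$-orbits on the $21$ conics of $\Alt_7$. A conic meets $\cX$ in at most $12$ points, so the stabilizer of such a point in $\Sym_5$ has order at least $10$. It is not cyclic, so it contains a $5$-cycle. The stabilizer of the point in $\Alt_7$ has only one subgroup of order $5$, and this lies in only one $\Sym_5$. Hence no two of the conics meet on $\cX$, and $A,B,C$ have no common zero.

Thus $S^W=K[A,B,C]$ by (R1). When $a=1$, the general form $B+\lambda A^b$ is irreducible by Lemmas \ref{bertini} and \ref{simple}, and Lemma \ref{weights} gives the spectrum. For $\PSL(2,7)$ the weights are those of Section \ref{linear} with $q=2$, and the argument there applies with Case 1 alone. It gives $\Sigma_0=\{2,3\}\cup(\langle2,7\rangle\cap\langle3,7\rangle)$, as stated.

Now let $p=2$ and $G=\Alt_6$. Let $A$ and $C$ be the products of the $6$ external lines and of the $15$ secants of the hyperoval. The stabilizer of an external line $\ell$ acts on it as $\PSL(2,4)$, with orbits of lengths $5$, $12$ and $60$. So an invariant sextic must contain $\ell$, and is $A=0$. Hence an invariant $B$ of degree $12$ not proportional to $A^2$ is coprime to $A$. It meets $\ell$ in the orbit of length $12$, while $C$ meets $\ell$ in the orbit of length $5$. By (R1), $S^W=K[A,B,C]$.

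Invariants of odd degree are divisible by $C$. So $K[A,B,C^2]$ is an equation ring, with $\delta=6$ and weights $1,2,5$. We conclude as above, except that $A$ is now reducible.

\subsection{$M_{10}$ and the Hessian groups}
\begin{lemma}\label{signs}
Let $p$ be odd, and let $G_0$ be a subgroup of index $2$ containing all perspectivities of $G$. Let $W_0$ be a finite normal subgroup of $\hG$ with image $G_0$. Suppose that $S^{W_0}=K[A,B,C]$, where $\deg A$ divides $\deg B$ and $\deg C$. Then the generators, and an element $\sigma\in\hG$ lying over $G\setminus G_0$, can be chosen so that $\sigma$ sends $(A,B,C)$ to $(A,-B,-C)$.
\end{lemma}
\begin{proof}
Since $\sigma^2\in K^*W_0$, the map $\sigma$ is diagonalizable on $S^{W_0}$, and we may take eigenforms as generators. Rescale $\sigma$ so that it fixes $A$. It then acts on $B$ and $C$ by signs. Suppose that it fixes $C$, say. For every zero $v$ of $B$, the vectors $v$ and $\sigma v$ are not separated by $S^{W_0}$, so they lie in one $W_0$-orbit. Some element of $G\setminus G_0$ then fixes infinitely many points, and so it is a perspectivity.
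\end{proof}

We apply this to $\Alt_6<M_{10}$ and to $\Delta'(3)<H_{36}$. In both cases each element outside $G_0$ has a power of order $4$ which is conjugate to its inverse, in $M_{10}$ or in $H_{72}$. A homology of order $4$ is not conjugate to its inverse in $\PGL(3,K)$. So the hypothesis on perspectivities holds.

Let $G=M_{10}$, so that $\Sigma(G)\subseteq\Sigma(\Alt_6)$. Let $R=K[A,B,C]$ be the ring of $\Alt_6$, with generators as in the lemma. The eigenspaces $R_k^\pm$ of $\sigma$ are spaces $S_\chi$ for $G$. The form $A$ is irreducible. If $B$ were reducible, its components would form one $\Alt_6$-orbit of six conics, but $M_{10}$ has no subgroup of index $6$.

The space $R_5^-$ is spanned by $A^3B$ and $C$. If it had no irreducible member, Lemmas \ref{bertini} and \ref{simple} would give a pencil in $R_1=KA$, which is absurd. For $k\ge6$, take a monomial of weight $k$ in $B,C$. If it lies in $R_k^-$, then so do $A^{k-2}B$, $A^{k-6}B^3$, $A^{k-5}C$. If it lies in $R_k^+$, then $k\ge7$, and $R_k^+$ contains $A^k$, $A^{k-4}B^2$, $A^{k-7}BC$. In both cases Lemma \ref{bertini} gives an irreducible curve.

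For the Hessian groups, let $W_0$ be the matrix group of order $54$ defining their normal subgroup $\Delta'(3)$. Its invariant ring is generated by $X^3Y^3+Y^3Z^3+Z^3X^3$ and the cubics $X^3+Y^3+Z^3$, $XYZ$, which span the Hesse pencil. All three spectra lie in $\Sigma(\Delta'(3))=3\NN$.

Let $p\ge5$. The group $H_{216}/\Delta'(3)\cong\Alt_4$ acts faithfully on the four singular members of the Hesse pencil. Also $H_{216}$ is the image of a reflection group of order prime to $p$ with invariants of degrees $6,12,18$, see \cite{AD,ST}. The first of these is the nonsingular sextic
\[X^6+Y^6+Z^6-10(X^3Y^3+Y^3Z^3+Z^3X^3).\]
The pencil of degree $12$ contains its square. If this pencil had no irreducible member, its general member would split into two irreducible sextics by Lemma \ref{bertini}. Both would be invariant, as $H_{216}$ has no subgroup of index $2$, but there is only one invariant irreducible sextic. Lemma \ref{weights} now gives $\Sigma(H_{216})=6\NN$.

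The group $H_{72}$ induces a four-group on the Hesse pencil, so some commutator acts as $-1$ on the cubics. This commutator lies in $K^*W_0$. Hence $e(H_{72})$ is even, and $6\NN=\Sigma(H_{216})\subseteq\Sigma(H_{72})\subseteq6\NN$.

For $H_{36}$ only the odd weights remain, where $\delta=3$. Take $A,B,C$ of weights $1,1,2$ as in Lemma \ref{signs}. The cubic $A$ is nonsingular, since $\sigma$ moves all four singular members. For odd $k\ge3$, the forms $A^k$, $A^{k-2}B^2$, $B^{k-2}C$ are fixed by $\sigma$, are algebraically independent, and have no common factor. So $\Sigma(H_{36})=3\NN$.

Finally, let $p=2$. Since $H_{36}<\PSU(3,2)$, Section \ref{herm} leaves only the weights $2$ and $5$. Here $H_{36}$ is the image of $\langle W_0,\sigma\rangle\le\mathrm{SU}(3,2)$, where the Hermitian form is $A=X^3+Y^3+Z^3$, and $\sigma=(\omega^{ij})_{0\le i,j\le2}$ with $\omega$ a primitive cube root of unity. The matrix $\sigma$ has order $4$ and sends $E=XYZ$ to $E+A$.

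With $B,J$ as in Section \ref{herm}, the invariants $A^5$, $A^2B$, $AJ$ and $E(E+A)B$ give weight $5$ by Lemma \ref{bertini}. An irreducible invariant sextic $F$ would be fixed by $\sigma$, and $A,E,F$ would generate $S^{W_0}$. As in Lemma \ref{signs}, a nontrivial projectivity would then fix infinitely many points of the nonsingular cubic $A=0$, which is impossible. This completes the proof of Theorem \ref{main}.

\section{Curves invariant under an arbitrary finite group}\label{arbitrary}
We prove Theorem \ref{all}. By Lemma \ref{adm}, only its first assertion needs proof. Put $N=|G|$, and let $\chi$ be admissible of degree $d\ge N$.

Let $I\le G$ have preimage $\widehat I$, and let $f$ be a form with $f\circ g=\chi(g)f$ for all $g\in\widehat I$. Then
\[\Tr_I(f)=\sum_{g\in\widehat I\backslash\hG}\chi(g)^{-1}f\circ g\]
belongs to $S_\chi$. For $I=1$ this applies to every form of degree $d$.

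\begin{lemma}\label{fixed}
The space $S_\chi$ is nonzero and has no common factor.
\end{lemma}
\begin{proof}
Let $\cC$ be an irreducible curve, and let $I$ be the subgroup fixing it pointwise. If $I\ne1$, then $\cC$ is an axis $\ell$. We identify $I$ with the group formed by the identity and the corresponding reflections, on which $\chi$ is trivial.

There is an $I$-invariant form $h$ of degree $d-N+|I|$ not vanishing on $\cC$. This is clear for $I=1$. Otherwise $\pi(\ell)$ divides $d$, $N$ and $|I|$, so there is a $T_\ell$-invariant form of this degree not vanishing on $\ell$. Average it over $I/T_\ell$, whose order is prime to $p$. This does not change its restriction to $\ell$.

Choose $P\in\cC$ with stabilizer $I$ and $h(P)\ne0$. For each of the other $N/|I|-1$ points $Q$ in its orbit, choose a linear form $\ell_Q$ vanishing at $Q$ and not at $P$. The form
\[f=h\prod_Q\prod_{g\in I}\ell_Q\circ g\]
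is $I$-invariant of degree $d$. It vanishes at every point of the orbit except $P$. Hence $\Tr_I(f)$ does not vanish at $P$.
\end{proof}

Suppose first that $G$ fixes infinitely many lines. Then it consists of perspectivities with a common center, say $(1:0:0)$. It lifts to a group $W$ of order $N$ consisting of maps $(aX+bY+cZ,Y,Z)$. The nontrivial ones are reflections, so $\chi$ is trivial on $W$. Thus $S_\chi$ contains the algebraically independent forms $Y^d$, $Z^d$ and $Z^{d-N}\prod_{g\in W}X\circ g$, and Lemma \ref{bertini} applies.

Otherwise, assume that $S_\chi$ is composed with a pencil as in Lemma \ref{bertini}. Choose a point $P$ with trivial stabilizer which is not a base point of the pencil and lies on no invariant line. The member of the pencil through $P$ has a component that is not an axis. So it contains a point $Q\notin GP$ which has trivial stabilizer and is not a base point. Every form of $S_\chi$ vanishing at $Q$ vanishes on that member, and hence at $P$.

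Consider the set $\Omega=GP\cup GQ$ of $2N\le2d$ points. Suppose that a line $\ell$ contains at least $N+2$ of them. Each image of $\ell$ under $G$ does so too, and therefore shares at least four points with $\ell$. So $\ell$ is invariant. It meets $GP$, hence it contains $P$, against our choice.

By (R3), there is a form $f$ of degree $d$ vanishing at every point of $\Omega$ except $P$. Then $\Tr_1(f)$ vanishes at $Q$ and not at $P$. This contradiction proves Theorem \ref{all}.

\section{The full automorphism group of a general invariant curve}
We first adapt to singular curves the classical proof that a nonsingular plane curve has only linear automorphisms. For a curve with local affine equation $f=0$, let $\mathfrak j_P$ be the ideal $(f,f_x,f_y)$ in the local ring of the plane at $P$.

\begin{lemma}\label{segre}
Let $\cC$ be an irreducible curve of degree $d$. Suppose that a nonzero form $\Psi$ of degree $\kappa$ lies in $\mathfrak j_P$ at every singular point $P$. If $d\ge3\kappa+5$, then every automorphism of the nonsingular model $\cX$ of $\cC$ is linear.
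\end{lemma}
\begin{proof}
Put $t=d-3-\kappa$. For every form $h$ of degree $t$, the differential $h\Psi\,dx/f_y=-h\Psi\,dy/f_x$ is regular on $\cX$. Let $E$ be a reduced effective divisor with $\dim|E|>0$, supported on nonsingular points of $\cC$ off $\Psi=0$. By the Riemann--Roch theorem, $E$ imposes dependent conditions on regular differentials, and hence on forms of degree $t$. In particular $\deg E\ge t+2$. Applying this to general fibers of separable functions, we see that every nonconstant function on $\cX$ has degree at least $t+2$.

Let $\alpha$ be an automorphism of $\cX$, and let $E_1,E_2$ be the images under $\alpha$ of two general line sections. They are reduced and disjoint. As $d\le2t+1$, (R3) shows that $E_i$ has $t+2$ points on a line. Subtract the section of that line from $E_i$, and write the result as $E_i^+-E_i^-$. Here $E_i^+\le E_i$ and $E_i^-$ are disjoint effective divisors of degree at most $\kappa+1$.

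The divisors $E_1^++E_2^-$ and $E_2^++E_1^-$ are linearly equivalent, of degree at most $2\kappa+2<t+2$. So they are equal. Since $E_1^+$ is disjoint from both $E_2^+$ and $E_1^-$, it is zero, and $E_1$ is a line section. Thus $\alpha$ preserves the net of line sections, and is linear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{aut}]
Put $N=|G|$, and let $F\in S_\chi$ be general. It is irreducible by Theorem \ref{all}.

\emph{Step 1: the singular points of $F=0$ lie on a union of $2N$ lines.} Let $P$ have trivial stabilizer, and choose the forms $\ell_Q$ as in Lemma \ref{fixed}. For any form $h$ of degree $d-2N+2$, the forms $f=h\prod\ell_Q^2$ and $\Tr_1(f)$ agree to first order at $P$. So a singularity at $P$ imposes three independent conditions on $S_\chi$. As $P$ varies in a surface, the general $F$ is singular at no such point. The fixed points of each nontrivial element of $G$ lie on two lines, and the claim follows.

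\emph{Step 2: every $\mathfrak j_P$ has colength at most $9N^2$.} The colength is upper semicontinuous in $(F,P)$, and the plane is complete. So this condition is open in $F$, and one example suffices.

Fix lifts of the elements of $G$, and for a linear form $\ell$ put $\Nm(\ell)=\prod_{g\in G}\ell\circ g$. This form has a character $\nu$ independent of $\ell$, which is admissible by Lemma \ref{adm}. Write $d=d_0+tN$ with $N\le d_0<2N$. By Theorem \ref{all}, there is an irreducible $F_0\in S_{\chi\nu^{-t}}$. Consider
\[F_0\,\Nm(\ell_1)\cdots\Nm(\ell_t)\in S_\chi,\]
where each $\ell_i$ is a general line avoiding the singular points of the product of the preceding factors. This curve is reduced, and no point lies on three of the displayed factors. Near each point it therefore coincides with a reduced curve of degree less than $3N$. B\'ezout's theorem, applied to two general linear combinations of the equation of that curve and its partial derivatives, gives the bound.

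By Steps 1 and 2, the $9N^2$-th power of a product of $2N$ linear forms can serve as $\Psi$ in Lemma \ref{segre}. Then $\kappa=18N^3$ and $3\kappa+5\le55N^3$. So all automorphisms of $F=0$ are linear.

\emph{Step 3: the linear automorphism group is $G$.} Let $g\in\GL(3,K)\setminus\hG$. For general vectors $v_1,\dots,v_{10}$, the points represented by the $v_i$ and the $gv_i$ lie in twenty distinct $G$-orbits of length $N$. Since $d\ge20N$, a form of degree $d$ can take any values on these orbits. Applying $\Tr_1$, we see that a form of $S_\chi$ can take any values at the twenty vectors. Hence the condition $F\circ g=F$ has codimension at least $10$ in $S_\chi$.

As $\dim\GL(3,K)=9$, the general $F$ is fixed by no such $g$. Every projectivity preserving the curve has a lift fixing $F$, so it belongs to $G$.
\end{proof}

We do not claim that the bound $55|G|^3$ is optimal.

\end{document}
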